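\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{priorTheorem}{Theorem}
\renewcommand{\thepriorTheorem}{\Alph{priorTheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\lev}{\operatorname{lev}}

\title[Multi-parameter martingale polynomials]{On non-overlapping polynomials of multi-parameter martingale differences}
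\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Menshov--Rademacher inequality with the optimal factor $\sqrt{\log n}$ for martingale differences with any number of parameters. It holds in $L^p$, $1<p<\infty$, and for the square variation. We also find the best $L^2$ maximal inequality, up to constants, for each individual sequence of coefficients. This characterizes the coefficients for which all series in non-overlapping Haar polynomials converge almost everywhere, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi=\{\phi_j\}$ be an orthogonal system. A sequence of polynomials
\[
F_m=\sum_{j\in G_m}c_j\phi_j,\qquad m=1,\ldots,n,
\]
is called \emph{monotonic} if the finite sets $G_m$ increase. Polynomials whose index sets are pairwise disjoint are called \emph{non-overlapping}. Let $\mathcal K_n(\Phi)$ be the least constant such that $\|\max_m|F_m|\|_2\le \mathcal K_n(\Phi)\|F_n\|_2$ for all monotonic sequences. Our starting point is the following pair of results.

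\begin{priorTheorem}[Menshov--Rademacher, see \cite{KaSa}]\label{A}
Every orthogonal system satisfies $\mathcal K_n(\Phi)\lesssim\log(n+1)$, and this order is attained for some systems.
\end{priorTheorem}

\begin{priorTheorem}[Karagulyan, \cite{Kar}]\label{B}
Every martingale difference satisfies $\mathcal K_n(\Phi)\lesssim\sqrt{\log(n+1)}$, and this order is attained for the Haar system.
\end{priorTheorem}

Kamont and Karagulyan \cite{KaKa} extended Theorem \ref{B} to $L^p$, to wavelet type systems and to arbitrary sets $G_m$. Karagulyan, Khachatryan and Navoyan \cite{KKN} proved the $L^p$ bound for $n$ arbitrary predictable transforms of a general martingale. These proofs use the Chang--Wilson--Wolff inequality \cite{CWW} in the manner of Grafakos, Honz\'ik and Seeger \cite{GHS}. That method is confined to one parameter (see the remark below), and for the double Haar system we know of no earlier bound better than Theorem \ref{A}.

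We improve Theorem \ref{B} in two ways. We prove it for any number of parameters, and we replace $\sqrt{\log n}$ by a quantity which is sharp for each sequence of coefficients. The second result is new already for the classical Haar system.

Logarithms are to base $2$. The constants in $\lesssim$ and $\sim$ may depend on the number $d$ of parameters and on the exponents involved, and on nothing else.

\begin{definition}
Let $\{\F^i_k\}_{k\ge1}$, $i=1,\ldots,d$, be filtrations on a probability space whose conditional expectations $E^i_k$ commute with each other. A family $\{f_j:j\in\N^d\}$ of integrable functions is a \emph{$d$-parameter martingale difference} if, for every $i$, we have $E^i_{j_i}f_j=f_j$, and $E^i_{j_i-1}f_j=0$ whenever $j_i\ge2$.
\end{definition}

Examples are the multiple Haar system $\mathcal H^d=\{h_{j_1}(x_1)\cdots h_{j_d}(x_d)\}$ and all tensor products of martingale differences. The filtrations need not be regular or of product form. Put $F_0=0$ and
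\[
V(F_1,\ldots,F_n)=\max_{0\le m_0<\cdots<m_s\le n}\Big(\sum_{l=1}^s|F_{m_l}-F_{m_{l-1}}|^2\Big)^{1/2}\ \ge\ \max_m|F_m|.
\]

\begin{theorem}\label{T1}
Let $1<p<\infty$. Every monotonic sequence of polynomials in a $d$-parameter martingale difference satisfies
\[
\|V(F_1,\ldots,F_n)\|_p\lesssim\sqrt{\log(n+1)}\,\|F_n\|_p .
\]
In particular, $\mathcal K_n(\mathcal H^d)\sim\sqrt{\log(n+1)}$ for every $d$.
\end{theorem}

The factor is optimal for every $p$, since it is optimal for the maximal function of the Haar system \cite{KaKa}. For general orthogonal systems, the $L^2$ bound for $V$ with the factor $\log n$ is due to A.~Lewko and M.~Lewko \cite{LeLe}.

For a finite or infinite real sequence $a=(a_k)$, put $t_m=\sum_{k\le m}a_k^2$ and let $T$ be the set of positive values of $t_m$. Define
\[
\cE(a)=\sup_\mu\int_0^{\sup T}\Big(\sum_{s\in T}\frac{\mu(\{s\})}{|t-s|}\Big)^{1/2}dt,
\]
where $\mu$ runs over the probability measures on $T$, and $\cE(0)=0$.

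\begin{theorem}\label{T2}
Let $a=(a_1,\ldots,a_n)$.
\begin{enumerate}
\item[(i)] If $q_1,\ldots,q_n$ are $L^2$-normalized non-overlapping polynomials in a $d$-parameter martingale difference, then
\begin{equation}\label{e:T2}
\Big\|\max_{m\le n}\Big|\sum_{k\le m}a_kq_k\Big|\Big\|_2\lesssim\cE(a).
\end{equation}
\item[(ii)] Every complete orthonormal system in $L^2(0,1)$ has normalized non-overlapping polynomials $q_k$ for which the left side of \eqref{e:T2} is $\gtrsim\cE(a)$.
\end{enumerate}
\end{theorem}

Thus $\cE(a)$ is the exact order of the best bound for $\mathcal H^d$. It satisfies $\|a\|_2\le\cE(a)\lesssim\sqrt{\log(n+1)}\|a\|_2$. The lower order occurs for the sequence $a_k=2^{-k}$ and the upper one for equal coefficients.

\begin{corollary}\label{C1}
For any $d\ge1$ and any infinite sequence $a$, the following are equivalent.
\begin{enumerate}
\item $\cE(a)<\infty$.
\item $\sum a_kq_k$ converges a.e.\ for all normalized non-overlapping polynomials $q_k$ in any $d$-parameter martingale difference.
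\item $\sum a_kq_k$ converges a.e.\ for all normalized non-overlapping $\mathcal H^d$-polynomials $q_k$.
\end{enumerate}
If $\cE(a)=\infty$, then every complete orthonormal system in $L^2(0,1)$ has normalized non-overlapping polynomials for which $\sum a_kq_k$ diverges a.e.
\end{corollary}

For the class of all orthonormal systems, the corresponding problem was solved by Paszkiewicz \cite{Pas} in terms of majorizing measures on $T$. The form of $\cE$, a supremum over measures, was suggested by Bednorz's treatment \cite{Bed} of that result.

A nondecreasing positive sequence $\omega(k)$ is a \emph{C-multiplier} for $\{q_k\}$ if $\sum a_k^2\omega(k)<\infty$ implies a.e.\ convergence of $\sum a_kq_k$. It is a \emph{UC-multiplier} if this condition implies a.e.\ convergence of each rearrangement of the series.

\begin{corollary}\label{C2}
Let $q_k$ be normalized non-overlapping polynomials in a $d$-parameter martingale difference, for example any rearrangement of $\mathcal H^d$. Then $\log(k+1)$ is a C-multiplier for $\{q_k\}$, and every nondecreasing $\omega$ with $\sum 1/(k\omega(k))<\infty$ is a UC-multiplier.
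\end{corollary}

Neither condition can be weakened, by Ulyanov's theorems on the Haar system (see \cite[Theorems A and B]{KaMe}). Nikishin and Ulyanov \cite{NiUl} showed that a Haar series which converges unconditionally a.e.\ converges absolutely a.e. This fails in two variables.

\begin{corollary}\label{C3}
There is a double Haar series each rearrangement of which converges a.e., while the series of absolute values diverges a.e.
\end{corollary}

\begin{remark}
Monotonicity plays no role in the one-parameter results of \cite{KaKa,KKN}, but it is essential for $d\ge2$. Let $r_k$ be the Rademacher functions and $F=\prod_{i=1}^d\sum_{k=1}^Nr_k(x_i)$, so that $\|F\|_2=N^{d/2}$. Among the $n=2^{Nd}$ subsums over product sets, the largest has modulus at least $(N/2)^d$ at each point. So arbitrary sets $G_m$ require a factor at least $(\log n)^{d/2}$.
\end{remark}

We argue by duality. The main tool is a bound for a square function of a nonnegative function, in which each term is divided by a local average (Lemma \ref{Lmain}). Its proof combines a standard Bellman function with a local martingale version of the Solyanik estimates of Hagelstein and Parissis \cite{HaPa}. We also use two devices from Burkholder's paper \cite{Bur}, which are reproved where they occur. The lower bound in Theorem \ref{T2} develops the tree construction of \cite{NiUl}.

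We do not determine how the constants depend on $d$. The first $2^d$ Walsh functions are distributed as a subsystem of $\mathcal H^d$, so M.~Lewko's lower bound \cite[Section 4]{Lew} shows that the constant in Theorem \ref{T1} for $p=2$ is at least $c\sqrt d$.

\begin{question}
Does the best constant in Theorem \ref{T1} grow polynomially in $d$?
\end{question}

\section{A square function for nonnegative functions}

We first arrange cancellation at the initial indices. Adjoin independent signs $\varepsilon_1,\ldots,\varepsilon_d$ to the probability space and include them in every $\F^i_k$, $k\ge1$. Let $\F^i_0$ be generated by the original $\F^i_1$ and the $\varepsilon_l$, $l\ne i$. The new filtrations commute, and multiplying every $f_j$ by $\varepsilon_1\cdots\varepsilon_d$ does not change the modulus of any polynomial. So we may assume that $f_j=\Delta_jf_j$, where
\[
\Delta_j=\prod_{i=1}^d(E^i_{j_i}-E^i_{j_i-1}),\qquad
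A_j=\prod_{i=1}^d(E^i_{j_i}+E^i_{j_i-1}),\qquad
E_j=\prod_{i=1}^dE^i_{j_i}.
\]
We write $j-1=(j_1-1,\ldots,j_d-1)$ and $\F_j=\bigcap_i\F^i_{j_i}$, all $\sigma$-algebras being completed. Put
\[
M_iu=\max\big(|u|,\ \sup_kE^i_k|u|\big),\qquad M=M_1\cdots M_d,\qquad M^{(r)}u=(M|u|^r)^{1/r}.
\]
Then $|\Delta_ju|\le A_j|u|\le2^dMu$. For $u\ge0$ define, with $0/0=0$,
\[
b_j(u)=\frac{|\Delta_ju|^2}{A_ju},\qquad \Q u=\sum_{j\in\N^d}b_j(u).
\]

Let $Y=L^p(\ell^{p_1}(\ell^{p_2}))$ be a space of finite double arrays of functions, where $1<p,p_1,p_2<\infty$. Operators act on arrays entrywise. We use the lattice Doob inequality \cite[Theorem 3.2]{VeYa}, which for these spaces states that
\begin{equation}\label{e:Doob}
\|M_iu\|_Y\lesssim\|u\|_Y .
\end{equation}
Hence $M$ is bounded on $Y$ and on its dual, and $M^{(r)}$ is bounded on $Y$ if $1<r<\min(p,p_1,p_2)$.

\begin{lemma}\label{L1}
For any event $H$ and $0<\alpha<1$,
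\[
\E\sum_j\frac{|\Delta_j\one_H|^2}{(A_j\one_H)^\alpha}\le\Big(\frac2{1-\alpha}\Big)^d\,\PP(H).
\]
\end{lemma}

\begin{proof}
Let $B(x,y)=x^2y^{-\alpha}$ for $y>0$. With $\zeta=x\eta/y$, the second derivative of $B$ in the direction $(\xi,\eta)$ is
\[
y^{-\alpha}\big(2\xi^2-4\alpha\xi\zeta+\alpha(\alpha+1)\zeta^2\big)\ge\frac{2(1-\alpha)}{1+\alpha}\,\frac{\xi^2}{y^{\alpha}}\ge(1-\alpha)\frac{\xi^2}{y^{\alpha}}.
\]
So $B$ is convex, and $B(x_1,y_1)$ exceeds the tangent plane at $(x_0,y_0)$ by at least $\frac{1-\alpha}2(x_1-x_0)^2(y_0+y_1)^{-\alpha}$. Let $f,w$ be bounded with $\inf w>0$, and apply this to consecutive values of the martingale $(E^i_kf,E^i_kw)$. The linear terms have mean zero. Summing in $k$ and using Jensen's inequality, we get
\[
\E\sum_{k\ge1}\frac{|(E^i_k-E^i_{k-1})f|^2}{((E^i_k+E^i_{k-1})w)^\alpha}\le\frac2{1-\alpha}\,\E\frac{f^2}{w^\alpha}.
\]
Use this successively for $i=1,\ldots,d$, applying it to $f$ and $w$ after the remaining factors of $\Delta_j$ and $A_j$ have acted on them. This gives
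\[
\E\sum_j\frac{|\Delta_jf|^2}{(A_jw)^{\alpha}}\le\Big(\frac2{1-\alpha}\Big)^d\,\E\frac{f^2}{w^\alpha}.
\]
Take $f=\one_H$, $w=\one_H+\epsilon$, and let $\epsilon\to0$.
\end{proof}

The lemma fails at $\alpha=1$. The next estimate supplies a gain that compensates for this.

\begin{lemma}\label{L2}
Let $H$ be an event and $\delta>0$. Let $B_j\in\F_j$, $j\in\{0,1,\ldots\}^d$, be such that $E_j\one_H\le\delta$ on $B_j$, and put $U=\bigcup_jB_j$. Then for $0<\theta<1$,
\[
\PP(H\cap U)\le d\,\delta^{(1-\theta)/d}\,\E\big[\one_U(M\one_H)^\theta\big].
\]
\end{lemma}

\begin{proof}
Put $\eta=\delta^{1/d}$, $H_0=H\cap U$ and $U^i_k=\bigcup_{j:j_i=k}B_j\in\F^i_k$. For $i=1,\ldots,d$ in turn, let $\tau_i$ be the first $k$ such that the point lies in $U^i_k$ and $E^i_k\one_{H_{i-1}}\le\eta$ there. Put $H_i=H_{i-1}\cap\{\tau_i=\infty\}$. Since $\tau_i$ is a stopping time for the $i$th filtration and is finite only on $U$,
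\[
\PP(H_{i-1}\setminus H_i)=\sum_k\E\big[\one_{\{\tau_i=k\}}E^i_k\one_{H_{i-1}}\big]\le\eta^{1-\theta}\,\E\big[\one_U(M\one_H)^\theta\big].
\]
It remains to see that $H_d$ is null. By construction,
\[
E^i_{j_i}\one_{B_j\cap H_{i-1}}=\one_{B_j}E^i_{j_i}\one_{H_{i-1}}\ge\eta\one_{B_j\cap H_i},
\]
with strict inequality on $B_j\cap H_i$. Applying this for $i=1,\ldots,d$, we get $E_j\one_H>\eta^d=\delta$ on $B_j\cap H_d$. So each $B_j\cap H_d$ is null, and these sets cover $H_d$.
\end{proof}

\begin{lemma}\label{Lmain}
For arrays $u$ of nonnegative functions, $\|\Q u\|_Y\lesssim\|u\|_Y$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We first treat the predictable version $\Q'u=\sum_jE_{j-1}b_j(u)$. We claim that for scalar $u,\phi\ge0$ and $r>1$,
\begin{equation}\label{e:pred}
\E[\phi\,\Q'u]\lesssim\E[M\phi\cdot M^{(r)}u].
\end{equation}
Fix $\theta\in(1/r,1)$ and put $\epsilon=(1-\theta)/(2d)$. Let first $u=\one_H$. For $\lambda>0$ and $l\ge0$ put
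\[
B_{j,l}=\{E_{j-1}\phi>\lambda,\ 2^{-l-1}<E_{j-1}\one_H\le2^{-l}\}\in\F_{j-1},\qquad U_l=\bigcup_jB_{j,l}.
\]
Then $U_l\subset\{M\phi>\lambda\}$. Multiplication by the indicator of a set in $\F_{j-1}$ commutes with $\Delta_j$ and $A_j$. Hence $b_j(\one_H)=0$ on $\{E_{j-1}\one_H=0\}$, and on $B_{j,l}$ we may replace $H$ by $H\cap U_l$ in $\Delta_j\one_H$ and $A_j\one_H$. Also $A_j\one_H>2^{-l-1}$ on $B_{j,l}$. Lemma \ref{L1} with $\alpha=1-\epsilon$, followed by Lemma \ref{L2} with $\delta=2^{-l}$, gives
\[
\sum_j\E[\one_{B_{j,l}}b_j(\one_H)]\lesssim2^{l\epsilon}\,\PP(H\cap U_l)\lesssim2^{-l\epsilon}\,\E\big[\one_{\{M\phi>\lambda\}}(M\one_H)^\theta\big].
\]
Summing in $l$ and integrating in $\lambda$, we obtain
\[
\E[\phi\,\Q'\one_H]=\sum_j\E[b_j(\one_H)E_{j-1}\phi]\lesssim\E[M\phi\,(M\one_H)^\theta].
\]
For general $u=\int_0^\infty\one_{\{u>\lambda\}}d\lambda$, the Cauchy--Schwarz inequality gives $b_j(u)\le\int_0^\infty b_j(\one_{\{u>\lambda\}})d\lambda$. Since $r\theta>1$,
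\[
\int_0^\infty(M\one_{\{u>\lambda\}})^\theta d\lambda\le\int_0^\infty\min\big(1,M^{(r)}u/\lambda\big)^{r\theta}d\lambda\lesssim M^{(r)}u .
\]
This proves \eqref{e:pred}. Take $r$ close to $1$ and sum over the entries of the array. By duality and \eqref{e:Doob}, $\Q'$ is bounded on $Y$.

\emph{Step 2.} We remove predictability one parameter at a time, by the argument used for Rosenthal type inequalities in \cite{Bur}. For disjoint $\Lambda,\Lambda'\subset\{1,\ldots,d\}$ put
\[
\Q_{\Lambda,\Lambda'}u=\sum_{j\in\N^{\Lambda\cup\Lambda'}}\Big(\prod_{i\in\Lambda}E^i_{j_i-1}\Big)b_j(u),
\]
where $b_j$ is formed with the filtrations $i\in\Lambda\cup\Lambda'$ only, and $\Q_{\varnothing,\varnothing}u=u$. We show by induction on $\#\Lambda'$ that all these operators are bounded on $Y$. Step 1 covers $\Lambda'=\varnothing$.

Let $i\in\Lambda'$ and $\Lambda''=\Lambda'\setminus\{i\}$. Write $\Q_{\Lambda,\Lambda'}u=\sum_{k\ge1}c_k$, where $c_k$ collects the terms with $j_i=k$. Then $c_k$ is $\F^i_k$-measurable and $\sum_kE^i_{k-1}c_k=\Q_{\Lambda\cup\{i\},\Lambda''}u$. Let $j'$ be $j$ with its $i$th coordinate deleted. The Cauchy--Schwarz inequality for the positive operator $E^i_k+E^i_{k-1}$ gives $b_j(u)\le(E^i_k+E^i_{k-1})b_{j'}(u)$. Therefore
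\[
\sup_kc_k\le2M_i\Q_{\Lambda,\Lambda''}u .
\]
For $\phi\ge0$ let $\phi_k^*=\max_{0\le l\le k}E^i_l\phi$. Then
\[
\E[\phi c_k]\le\E[\phi^*_kc_k]=\E[\phi^*_{k-1}E^i_{k-1}c_k]+\E[(\phi^*_k-\phi^*_{k-1})c_k].
\]
Summing in $k$, we get
\[
\E[\phi\,\Q_{\Lambda,\Lambda'}u]\le\E\big[M_i\phi\,\big(\Q_{\Lambda\cup\{i\},\Lambda''}u+2M_i\Q_{\Lambda,\Lambda''}u\big)\big].
\]
Duality and \eqref{e:Doob} complete the induction. The lemma is the case $\Lambda=\varnothing$, $\Lambda'=\{1,\ldots,d\}$.
\end{proof}

Monotonicity will enter through the following lemma. Its point is that the constant does not depend on $N$.

\begin{lemma}\label{Lchain}
Let $u_1,\ldots,u_N\ge0$, $u=\sum_lu_l$, and $v_l\ge u_l+\cdots+u_N$. Then
\[
|\Delta_ju|^2\le2(A_ju)^{1/2}\sum_lb_j(u_l)(A_jv_l)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $x_l=A_ju_l$, so that $|\Delta_ju|\le\sum_l(b_j(u_l)x_l)^{1/2}$. Apply the Cauchy--Schwarz inequality, the bound $A_jv_l\ge x_l+\cdots+x_N$, and the elementary inequality
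\begin{equation}\label{e:sqrt}
\sum_l\frac{x_l}{(x_l+\cdots+x_N)^{1/2}}\le2\Big(\sum_lx_l\Big)^{1/2}. \qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{T1}}

We prove a dual estimate. In this section intervals are intervals of integers.

\begin{proposition}\label{P1}
Let $1<p<\infty$ and let $L\ge2$ be a power of two. Let $g_J$ be functions indexed by the intervals $J\subset\{1,\ldots,2^L-2\}$, such that at each point the intervals with $g_J\ne0$ are pairwise disjoint. Put $g=(\sum_Jg_J^2)^{1/2}$ and $\Gamma(t)=\sum_{J\ni t}g_J$. Then
\[
\Big\|\Big(\sum_j\max_t|\Delta_j\Gamma(t)|^2\Big)^{1/2}\Big\|_p\lesssim\sqrt L\,\|g\|_p.
\]
\end{proposition}

\begin{proof}
We may assume $g_J\ge0$. A dyadic interval $K\subset\{0,\ldots,2^L-1\}$ with at least two points has a left half $K^-$, a right half $K^+$ and a level $\lev K=\log(2^L/\#K)\in\{0,\ldots,L-1\}$.

Let $y_J=\max J+1$, and let $D_J$ be the smallest dyadic interval containing $\min J-1$ and $y_J$. Split $J$ into $J\cap D_J^-$ and $J\cap D_J^+$. By reflection it suffices to treat
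\[
\Gamma^+(t)=\sum_Jg_J\one_{J\cap D_J^+}(t)=\sum_Jg_J\sum_{K\subset D_J^+}\one_{K^-}(t)\one_{K^+}(y_J).
\]

\emph{Grouping the levels.} In this sum $\lev D_J<\lev K$. So there is a unique dyadic interval $I$ of the set of levels $\{0,\ldots,L-1\}$ with $\lev D_J\in I^-$ and $\lev K\in I^+$. Let $\Gamma_I(t)$ be the part of the sum belonging to $I$.

Fix an integer $0\le\nu<\log L$ and consider only the $N=L2^{-\nu-1}$ intervals $I$ with $\#I^+=2^\nu$. We will find $\gamma=\gamma(p)>0$ such that
\begin{equation}\label{e:goal}
W=\sum_j\max_t\Big|\sum_I\Delta_j\Gamma_I(t)\Big|^2\quad\text{satisfies}\quad\|W^{1/2}\|_p^2\lesssim LN^{-\gamma}\|g\|_p^2 .
\end{equation}
As $\nu$ varies, $N$ runs over distinct powers of two, so the proposition follows by the triangle inequality.

For $K$ with $\lev K\in I^+$, put
\[
\cJ_K=\{J:\ \lev D_J\in I^-,\ y_J\in K,\ \min K\in J\},
\]
\[
v_K=\sum_{J\in\cJ_K}g_J,\qquad u_K=\sum_{J\in\cJ_K,\ y_J\in K^+}g_J .
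\]
Then $\Gamma_I(t)$ is the sum of $u_K$ over all $K$ with $\lev K\in I^+$ and $t\in K^-$. If $K'\subset K$ have levels in the same $I^+$, then $\cJ_{K'}\subset\cJ_K$. Indeed, for $J\in\cJ_{K'}$ we have $K\subset D_J^+$ and $\min K<y_J$.

Call $R$ a \emph{root} if $\lev R=\min I^+$ for some $I$, and write $K\prec R$ if $K\subset R$ and $\lev K\in I^+$. All intervals in $\cJ_R$ contain $\min R$, so at each point $v_R$ has at most one nonzero term. Each $J$ belongs to at most one $\cJ_R$. On each of the $2^\nu$ levels of $I^+$, the families $\cJ_K$, $K\prec R$, are disjoint parts of $\cJ_R$. Therefore
\begin{equation}\label{e:size}
\sum_Rv_R^2\le g^2,\qquad\sum_{K\prec R}v_K^{3/2}\le2^\nu v_R^{3/2}.
\end{equation}

\emph{A pointwise bound.} Fix $t$ and $I$, and let $R$ be the root of $I$ containing $t$. Let $K_1\supset K_2\supset\cdots$ be the intervals $K\prec R$ with $t\in K^-$. Their right halves are pairwise disjoint, so
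\[
u_{K_l}+u_{K_{l+1}}+\cdots\le v_{K_l},\qquad \Gamma_I(t)\le v_R\one_{\Omega_I},\quad\text{where }\Omega_I=\{\Gamma_I(t)>0\}.
\]
The events $\Omega_I$ are pairwise disjoint, because at each point at most one $J\ni t$ has $g_J\ne0$. Thus the functions $\pi_I=A_j\one_{\Omega_I}$ satisfy $\sum_I\pi_I\le2^d$.

Fix $1<r<\min(p,2)$ and put $\gamma=(1-1/r)/2$. By H\"older's inequality, $A_j\Gamma_I(t)\lesssim\pi_I^{2\gamma}M^{(r)}v_R$. Lemma \ref{Lchain} now gives
\[
|\Delta_j\Gamma_I(t)|^2\lesssim\pi_I^\gamma X_{j,R},\qquad X_{j,R}=(M^{(r)}v_R)^{1/2}\sum_{K\prec R}b_j(u_K)(Mv_K)^{1/2}.
\]
Since $\sum_I\pi_I^\gamma\lesssim N^{1-\gamma}$, the Cauchy--Schwarz inequality yields
\[
\Big|\sum_I\Delta_j\Gamma_I(t)\Big|^2\lesssim N^{1-\gamma}\sum_RX_{j,R},
\]
where the last sum is over all roots and does not depend on $t$. Hence
\[
W\lesssim N^{1-\gamma}\sum_R(M^{(r)}v_R)^{1/2}\sum_{K\prec R}\Q u_K\cdot(Mv_K)^{1/2}.
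\]

\emph{Taking norms.} Let $Y=L^p(\ell^2(\ell^{3/2}))$, with outer index $R$ and inner index $K\prec R$. Apply H\"older's inequality in $K$, in $R$ and on the probability space. We get
\[
\|W\|_{p/2}\lesssim N^{1-\gamma}\,\|(M^{(r)}v_R)\|_{L^p(\ell^2)}^{1/2}\,\|(\Q u_K)\|_Y\,\|(Mv_K)\|_Y^{1/2}.
\]
By \eqref{e:size}, $\|(v_R)\|_{L^p(\ell^2)}\le\|g\|_p$ and $\|(u_K)\|_Y\le\|(v_K)\|_Y\le2^{2\nu/3}\|g\|_p$. So Lemma \ref{Lmain} and \eqref{e:Doob} bound the right side by a constant times $N^{1-\gamma}2^\nu\|g\|_p^2$. This is \eqref{e:goal}.
\end{proof}

To deduce the theorem, absorb the coefficients $c_j$ into $f_j$. For $j\in G_n$ let $t(j)=\min\{m:j\in G_m\}$. Choose a power of two $L\lesssim\log(n+1)$ with $2^L\ge n+2$. At each point select, measurably, disjoint intervals $J\subset\{1,\ldots,n\}$ that realize $V=V(F_1,\ldots,F_n)$. By duality there are functions $g_J$, vanishing where $J$ is not selected, such that $\|g\|_{p'}\le1$ and
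\[
\|V\|_p=\E\sum_Jg_J\sum_{j:\,t(j)\in J}f_j=\sum_{j\in G_n}\E[f_j\Gamma(t(j))]=\sum_{j\in G_n}\E[f_j\,\Delta_j\Gamma(t(j))].
\]
Proposition \ref{P1} with exponent $p'$ gives
\[
\|V\|_p\lesssim\sqrt L\,\Big\|\Big(\sum_{j\in G_n}f_j^2\Big)^{1/2}\Big\|_p.
\]
The last norm is $\lesssim\|F_n\|_p$. This follows from Burkholder's inequality for changes of signs, applied in each parameter, and Khintchine's inequality, also applied in each parameter. Finally, $\mathcal H^d$ contains a copy of the Haar system, so the lower bound for $\mathcal K_n(\mathcal H^d)$ follows from Theorem \ref{B}. \qed

\section{Proof of Theorem \ref{T2}}

Deleting zero coefficients does not change $\cE(a)$, and $\cE$ is homogeneous of degree one. So we assume $a_k>0$ and $t_n=1$. Put $t_0=0$ and $\delta_k=(t_{k-1},t_k)$, so that $|\delta_k|=a_k^2$. Note that
\begin{equation}\label{e:mk}
m\ge k\iff t_m>t\qquad\text{for }t\in\delta_k .
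\end{equation}
Dyadic and triadic subintervals of $(0,1]$ are taken open on the left and closed on the right. We write $U^\mu(t)=\sum_{s\in T}\mu(\{s\})/|t-s|$.

\subsection*{The upper bound}
Let $G_k$ be the index set of $q_k$. Let $m$ be a measurable choice of the index at which the maximum is attained, and put $\tau=t_m$. By duality it suffices to prove, for $g\ge0$ with $\|g\|_2\le1$, that
\begin{equation}\label{e:dual}
\sum_ka_k\sqrt{e_k}\lesssim\cE(a),\qquad\text{where } e_k=\sum_{j\in G_k}\|\Delta_j(g\one_{\{m\ge k\}})\|_2^2 .
\end{equation}
Indeed, the $\Delta_j$ are mutually orthogonal projections, so $|\E[q_kg\one_{\{m\ge k\}}]|\le\sqrt{e_k}$.

For dyadic $K$ put $u_K=g\one_{\{\tau\in K^+\}}$ and $v_K=g\one_{\{\tau\in K\}}$. If $t\in\delta_k$, then by \eqref{e:mk} we have $g\one_{\{m\ge k\}}=\sum_{K:\,t\in K^-}u_K$, with finitely many nonzero terms. Lemma \ref{Lchain} applies to this sum and gives
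\begin{equation}\label{e:ek}
e_k\lesssim\sum_{K\ni t}z_{k,K},\qquad z_{k,K}=\E\Big[(Mg)^{1/2}(Mv_K)^{1/2}\sum_{j\in G_k}b_j(u_K)\Big].
\end{equation}
Let $Z_K=\sum_kz_{k,K}$. For a finite family of pairwise disjoint $K$ we have $(\sum v_K^{3/2})^{2/3}\le g$. The sets $G_k$ are disjoint, so H\"older's inequality, Lemma \ref{Lmain} and \eqref{e:Doob} give for such a family
\[
\sum Z_K\le\|Mg\|_2^{1/2}\,\|(Mv_K)\|^{1/2}_{L^2(\ell^{3/2})}\,\|(\Q u_K)\|_{L^2(\ell^{3/2})}\lesssim1 .
\]

This implies that there is a measure $\mu$ on $T$ with
\[
\mu(T)\sim1\quad\text{and}\quad Z_K\le\mu(K)\text{ for all }K.
\]
To see this, let $\bar Z_K$ be the supremum of $\sum Z_{K'}$ over finite disjoint families of dyadic $K'\subset K$. Then $\bar Z_{K^-}+\bar Z_{K^+}\le\bar Z_K$, and $\bar Z_K=0$ if $K\cap T=\varnothing$. Give $(0,1]$ the mass $1+\bar Z_{(0,1]}$. Divide the mass of each interval between its halves so that each half gets at least its $\bar Z$, and a half missing $T$ gets nothing. When an interval contains just one point of $T$, place its mass at that point.

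Put $w_K=\one_K\sum_k\one_{\delta_k}z_{k,K}/a_k^2$. Then $\int w_K\le\mu(K)$, and \eqref{e:ek} gives
\[
\sum_ka_k\sqrt{e_k}\lesssim\int_0^1\Big(\sum_Kw_K\Big)^{1/2}.
\]
We now replace each $w_K$ by its average, as in Burkholder's concave function inequality \cite{Bur}. Let
\[
h=\sum_K\frac{\mu(K)}{|K|}\one_K,\qquad h_K=\sum_{K'\supset K}\frac{\mu(K')}{|K'|}.
\]
Since $h\ge h_K$ on $K$, inequality \eqref{e:sqrt} in the reverse order gives
\[
\int\sum_Kw_Kh^{-1/2}\le\sum_K\mu(K)h_K^{-1/2}=\int\sum_{K\ni t}\frac{\mu(K)}{|K|}h_K^{-1/2}\,dt\le2\int h^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\int(\sum_Kw_K)^{1/2}\le\sqrt2\int h^{1/2}$. Finally $h\le2U^\mu$, because $\sum_{K\ni s,t}|K|^{-1}\le2/|t-s|$. Hence $\int h^{1/2}\lesssim\cE(a)$, which proves \eqref{e:dual}.

\subsection*{The lower bound}
Call a one-parameter martingale difference \emph{simple} if its terms have mean zero and take finitely many values. We prove the lower bound in $L^1$, which will be needed for the divergence result.

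\begin{proposition}\label{P2}
For any $a=(a_1,\ldots,a_n)$ there are a finite simple martingale difference and normalized non-overlapping polynomials $q_k$ in it such that
\[
X=\max_{m\le n}\Big|\sum_{k\le m}a_kq_k\Big|\quad\text{satisfies}\quad\E X\gtrsim\cE(a).
\]
\end{proposition}

\begin{proof}
Let $\mu$ be a probability measure on $T$ with $\int_0^1(U^\mu)^{1/2}\ge\cE(a)/2$. Now $K$ denotes a triadic interval, and $K^1,K^2,K^3$ are its thirds from left to right. Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator.

Given $s\in T$ and $t\in(0,1)\setminus T$, take $K\ni s$ with $|K|/3<|t-s|\le|K|$. Then $\mathcal M\one_{K^2}(t)\ge1/9$. Hence
\[
U^\mu\lesssim\sum_K\frac{\mu(K)}{|K|}(\mathcal M\one_{K^2})^4 .
\]
By the Fefferman--Stein theorem \cite{FeSt}, $\mathcal M$ is bounded on $L^2(\mathbb R;\ell^4)$. Therefore
\begin{equation}\label{e:FS}
\cE(a)\lesssim\int_0^1\Big(\sum_K\frac{\mu(K)}{|K|}\one_{K^2}\Big)^{1/2}.
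\end{equation}

Call $K$ \emph{balanced} if $\min(\mu(K^1),\mu(K^3))\ge\mu(K)/6>0$. There are finitely many balanced intervals, since each contains two points of $T$. Put $\rho_K=(\mu(K)|K|)^{1/2}$. We always have $\sum_i\rho_{K^i}\le\rho_K$. If $K$ is not balanced, then by concavity
\[
\sum_i\rho_{K^i}\le\big(\sqrt{1/18}+2\sqrt{5/36}\,\big)\rho_K\le0.99\rho_K .
\]
Telescoping over the tree, the sum of $\rho_K$ over the unbalanced intervals is at most $100$. So these intervals contribute at most $100$ to \eqref{e:FS}, and
\begin{equation}\label{e:bal}
\cE(a)\lesssim1+\int_0^1h^{1/2},\qquad\text{where now } h=\sum_{K\text{ balanced}}\frac{\mu(K)}{|K|}\one_{K^2}.
\end{equation}

Let $\tau=t_m$ be a random point with law $\mu$. For each balanced $K$ let $\xi_K$ be uniform on $K^2$, all these variables being independent. Define
\[
\psi_K=\frac{\one_{\{\tau\in K^3\}}}{\mu(K^3)}-\frac{\one_{\{\tau\in K^1\}}}{\mu(K^1)},\qquad\varphi_{K,k}=\one_{\{\xi_K\in\delta_k\}}\psi_K .
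\]
Order the functions $\varphi_{K,k}$ so that longer intervals come first. On the event $\{\tau\in K,\ \xi_K\in\delta_k\}$, all the functions preceding $\varphi_{K,k}$ depend only on the variables $\xi$. Since $\E\psi_K=0$, the $\varphi_{K,k}$ form a simple martingale difference.

Put $Q_k=\sum_K\mu(K)\varphi_{K,k}$ and
\[
\sigma_k=\sum_K\mu(K)\,\PP(\xi_K\in\delta_k)=3\int_{\delta_k}h,
\]
where the sums are over balanced $K$. The polynomials $Q_k$ are non-overlapping. Since $\E\psi_K^2\le12/\mu(K)$, orthogonality gives $\|Q_k\|_2^2\le12\sigma_k$. If $\delta_k$ meets $K^2$, then $\E[\psi_K\one_{\{m\ge k\}}]=1$ by \eqref{e:mk}. Thus $\E[Q_k\one_{\{m\ge k\}}]=\sigma_k$.

Let $q_k=Q_k/\|Q_k\|_2$ if $\sigma_k>0$. If $\sigma_k=0$, let $q_k$ be a new independent random sign, appended to the martingale difference. Then
\[
\E X\ge\sum_ka_k\E[q_k\one_{\{m\ge k\}}]\ge\sum_ka_k\sqrt{\sigma_k/12}=\frac12\sum_k\Big(|\delta_k|\int_{\delta_k}h\Big)^{1/2}\ge\frac12\int_0^1h^{1/2}.
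\]
By \eqref{e:bal}, this proves the proposition when $\cE(a)$ exceeds a suitable absolute constant. Otherwise take independent signs for all $q_k$, so that $\E X\gtrsim1$ by Khintchine's inequality.
\end{proof}

To pass to a complete system we use Karagulyan's extension of a lemma of Olevskii. It is stated in \cite{Kar} for filtrations consisting of intervals, and every simple martingale difference can be realized on such a filtration.

\begin{lemma}[{\cite[Lemma 2.1]{Kar}}]\label{LO}
Let $\Phi$ be a complete orthonormal system in $L^2(0,1)$, let $\{\varphi_l\}$ be a simple martingale difference, and let $\epsilon_l>0$. Then there are functions $\tilde\varphi_l$ on $(0,1)$ with the same joint distribution as the $\varphi_l$, and non-overlapping $\Phi$-polynomials $P_l$, such that $\|\tilde\varphi_l-P_l\|_2<\epsilon_l$.
\end{lemma}

It follows that normalized non-overlapping polynomials $q_k$ in a simple martingale difference have an equidistributed copy which is approximated in $L^2$, with any prescribed positive errors, by normalized non-overlapping $\Phi$-polynomials. Together with Proposition \ref{P2}, this proves part (ii). \qed

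\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
We follow Tandori's classical scheme (see \cite{KaSa}). By monotone convergence, $\cE(a)=\lim_n\cE(a_1,\ldots,a_n)$.

Suppose $\cE(a)<\infty$. Let $\cE_N'=\cE(a_1,\ldots,a_N)$ and $\cE''_N=\cE(a_{N+1},a_{N+2},\ldots)$. Take measures admissible for these two sequences, translate the second by $t_N$, and mix them with weights $\lambda$ and $1-\lambda$. This shows that $\cE(a)\ge\sqrt\lambda\,\cE'_N+\sqrt{1-\lambda}\,\cE''_N$. Optimizing in $\lambda$, we get $(\cE''_N)^2\le\cE(a)^2-(\cE'_N)^2\to0$. By Theorem \ref{T2}(i),
\[
\Big\|\sup_{m>N}\Big|\sum_{N<k\le m}a_kq_k\Big|\Big\|_2\lesssim\cE''_N\to0,
\]
so the series converges a.e. Thus (1) implies (2), and (2) clearly implies (3).

Suppose $\cE(a)=\infty$. The two parts of Theorem \ref{T2} for the Haar system give
\[
\cE(a_1,\ldots,a_n)\lesssim\sum_{k\le N}|a_k|+\cE(a_{N+1},\ldots,a_n).
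\]
So $\cE$ is infinite on every tail of $a$, and $a$ splits into consecutive finite blocks $a^{(i)}$ with $\cE(a^{(i)})\ge1$. Apply Proposition \ref{P2} to each block, using independent probability spaces. The concatenation of the resulting martingale differences is again a simple martingale difference.

The maximal function $X_i$ of the $i$th block satisfies $\E X_i\gtrsim\cE(a^{(i)})\gtrsim\|X_i\|_2$, by Theorem \ref{T2}(i). The Paley--Zygmund inequality gives $\PP(X_i\ge c)\ge c$ with an absolute $c>0$. By the Borel--Cantelli lemma, $\sum a_kq_k$ diverges a.e.

Now use Lemma \ref{LO} to approximate a copy of $q_k$ by normalized non-overlapping $\Phi$-polynomials, with errors $\eta_k$ such that $\sum|a_k|\eta_k<\infty$. The difference of the two series converges absolutely a.e., so the new series also diverges a.e. Taking for $\Phi$ the Haar system in the first variable, we see that (3) implies (1).
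\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $B_i=\{k:2^{2^i}\le k<2^{2^{i+1}}\}$ and $\alpha_i^2=\sum_{k\in B_i}a_k^2$. For any ordering of $B_i$, let $X_i$ be the largest modulus of a partial sum of $\sum_{k\in B_i}a_kq_k$. Theorem \ref{T1} gives $\|X_i\|_2\lesssim2^{i/2}\alpha_i$.

If $\sum a_k^2\log(k+1)<\infty$, then $\sum2^i\alpha_i^2<\infty$, so $X_i\to0$ a.e. Also $\sum\alpha_i<\infty$, so the series of complete block sums converges absolutely a.e. Hence $\sum a_kq_k$ converges a.e.

If $\sum1/(k\omega(k))<\infty$, then $\sum2^i/\omega(2^{2^i})<\infty$ because $\omega$ is nondecreasing. So $\sum a_k^2\omega(k)<\infty$ implies $\sum2^{i/2}\alpha_i<\infty$, by the Cauchy--Schwarz inequality. Given a rearrangement, order each $B_i$ accordingly. Then $\sum X_i<\infty$ a.e. The contribution of $B_i$ to the partial sums is bounded by $X_i$ and is eventually constant. The rearranged series therefore converges a.e., by dominated convergence.
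\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
The Rademacher function $r_s$ is a linear combination of $2^{s-1}$ Haar functions with disjoint supports. Expand
\[
\sum_{s,s'\ge1}(s+s')^{-2}r_s(x)r_{s'}(y)
\]
in the double Haar system, and list the nonzero terms by increasing $\nu=s+s'$. The sum of their absolute values is $\sum_\nu(\nu-1)\nu^{-2}=\infty$ a.e. The terms with a given $\nu$ occupy positions $k\le4^\nu$, and the squares of their coefficients sum to $(\nu-1)\nu^{-4}$. Hence
\[
\sum_ka_k^2\log^{3/2}(k+1)\lesssim\sum_\nu\nu^{-3/2}<\infty,
\]
and Corollary \ref{C2} applies with $\omega(k)=\log^{3/2}(k+1)$.
\end{proof}

\end{document}
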